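\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE Causal triangulations coupled to Potts spins\\[2mm] at arbitrary temperature}

\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}
We study the annealed $q$-state Potts model on two-dimensional causal triangulations for all $q\geq 2$ and all inverse temperatures $\beta\geq 0$, including the critical Ising model. We prove that the effective action for the lengths of the spatial slices is at most that of pure gravity, and at least $\frac13e^{-\beta}$ times as large. It follows that the critical coupling at height $h$ differs from its limit by an amount of order $h^{-2}$, so the spins never change the finite size exponent $\nu=\frac12$. For triangulations of size $N$ with a weight $e^{-\mu h}$, we obtain at every temperature a transition from height of order $N$ to height of order $N^{1/3}$. Finally, for large $\beta$ and sufficiently large $q$, we show that the spins alone make the volume condense into droplets of height $N^{1/3}$ and width $N^{2/3}$.

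\tableofcontents

\section{Introduction}

Causal triangulations were introduced by Ambj{\o}rn and Loll \cite{AL} as a model of two-dimensional quantum gravity. Without matter the model is well understood, largely because of a bijection with planar trees \cite{MYZ,DJW}. For instance, if each vertex has weight $g$, the sum over triangulations of height $h$ has radius of convergence
\begin{equation}\label{pure}
\frac14\Big(1+\tan^2\frac{\pi}{h+2}\Big)\,,
\end{equation}
see \cite{BKR} or \cite[Section 2.2]{DU}. The distance from \eqref{pure} to its limit is of order $h^{-1/\nu}$ with $\nu=\frac12$, corresponding to dimension $1/\nu=2$. Durhuus and \"Unel \cite{DU} used the exact solution behind \eqref{pure} to study trees of size $N$ with weight $e^{-\mu h}$, a weight that had appeared in loop models on causal triangulations \cite{DPRU}. They found linear volume growth for $\mu<0$ and cubic growth for $\mu>0$. The height and width of such trees, also for $\mu$ depending on $N$, are analysed in \cite{ACMU}.

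A central question of the subject is what becomes of this picture when matter acts back on the geometry. The basic example is the annealed Potts model, where a triangulation $T$ of size $|T|$ has weight $g^{|T|}Z(T)$ with
\begin{equation}\label{potts}
Z(T)=\sum_{\sigma:V(T)\to\{1,\dots,q\}}\ \prod_{\{i,j\}\in E(T)}w(\sigma_i,\sigma_j)\,,\qquad w(a,b)=e^{\beta\delta_{ab}}\,.
\end{equation}
Simulations by Ambj{\o}rn, Anagnostopoulos and Loll \cite{AAL1} indicate that the critical Ising model, $q=2$, leaves the exponents of the geometry unchanged. With eight Ising models they found instead that the volume gathers in a droplet of height $N^{1/3}$ and width $N^{2/3}$, attached to a thin stalk \cite{AAL2}. The same happens for several scalar fields, and it has been described by a numerically determined effective action for the slice lengths \cite{AGJZ}, see also \cite{BBW}. No exact solution of \eqref{potts} is known. Rigorous work on annealed Ising and Potts models includes bounds on the critical coupling \cite{HSYZ,NT,CH} and absence of magnetisation at high temperature \cite{NT}. Exponents have been computed for dimer and loop models that reduce to trees \cite{ADW,DPRU}. For the quenched model, where the spins do not affect the geometry, see \cite{KY,BSW}.

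Our aim is to control the geometry of \eqref{potts} at all temperatures, without any information on the correlations of the spins. Let $g_h$ be the critical value of $g$ at height $h$ and let $g_c=\lim g_h$. We define the effective action $S(L)$ as the exponential cost, at $g=g_c$, of having slices of lengths $kL_1,\dots,kL_h$ with $k$ large. For $\beta=0$ it is an explicit function $S_0$, comparable to $\sum_t(L_{t+1}-L_t)^2/(L_{t+1}+L_t)$. Our main result is that
\begin{equation}\label{main}
\tfrac13e^{-\beta}S_0(L)\;\leq\;S(L)\;\leq\;S_0(L)
\end{equation}
for all $q$, $\beta$, $h$ and $L$. For the critical couplings we obtain
\begin{equation}\label{shift}
\big(e^{-\beta}-o(1)\big)\frac{\pi^2}{h^2}\;\leq\;\frac{g_h}{g_c}-1\;\leq\;\tan^2\frac{\pi}{h+2}\,.
\end{equation}
Thus $\nu=\frac12$ at every temperature, the critical one included. From \eqref{main} we deduce that a weight $e^{-\mu h}$ causes a transition at some $\mu_c$ from height of order $N$ to height of order $N^{1/3}$. We also prove that, for suitable $q$ and $\beta$, droplets with the exponents observed in \cite{AAL2} form without any height weight.

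The scope of these results should be kept in mind. Both $S$ and $g_h$ are defined by letting the slices become long at fixed height. We do not determine the height of a triangulation of size $N$ at $\mu=\mu_c$, nor the value of $\mu_c$ for the Ising model. The droplet theorem concerns large $q$ at fixed $\beta$, whereas the simulations of \cite{AAL2} concern critical matter.

Section \ref{sec:2} encodes triangulations as heaps, writes $Z(T)$ as the trace of a product of positive semidefinite matrices, and constructs $S$. The two bounds in \eqref{main} then come from positivity in the two directions of the triangulation. In section \ref{sec:3} we prove a localisation inequality for heaps with non-commuting weights, which gives the upper bound. It is modelled on the IMS formula for Schr\"odinger operators \cite{Simon} and on Knabe's argument for spin chains \cite{Knabe}. In subsection \ref{sec:4.1} we represent the transfer matrix between neighbouring slices as a Gram matrix and derive a form of Gaussian domination, in the spirit of \cite{FSS}. This yields the lower bound and \eqref{shift} in subsection \ref{sec:4.2}, see Theorem \ref{thm:main} and Corollary \ref{cor:nu}. Section \ref{sec:5} treats triangulations of fixed size. The transition in $\mu$ is Theorem \ref{thm:mu} and the droplet phase is Theorem \ref{thm:drop}. One estimate needed for the latter is proven in the appendix.

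\section{Preliminaries}\label{sec:2}

Throughout, $q\geq2$ is an integer, $\beta\geq0$ and $\mathbb N=\{1,2,\dots\}$. Intervals $[a,b]$ of indices consist of integers. For real matrices, $\leq$ is the entrywise order, while $\preceq$ and $\prec$ refer to the order of symmetric matrices as quadratic forms.

\subsection{Causal triangulations and heaps}\label{sec:2.1}

A \emph{causal triangulation} $T$ of height $h(T)=h\geq1$ is a triangulation of the sphere with two poles, at levels $0$ and $h+1$, whose other vertices lie on $h$ disjoint cycles, the \emph{slices}, at levels $1,\dots,h$. Each triangle has one edge in a slice and its third vertex at a neighbouring level. Loops and multiple edges are allowed, and one edge at the lower pole is distinguished as the root. Edges between different levels are called \emph{timelike}, and a \emph{vertical path} is a path between the poles with one vertex at each level.

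The lengths of the slices form the \emph{profile} $L(T)=(L_1,\dots,L_h)\in\mathbb N^h$, and we always set $L_0=L_{h+1}=0$. The \emph{size} of $T$ is $|T|=|L|=\sum_tL_t$ and its \emph{width} is $W(T)=\max_tL_t$. We write $\cC_h$ for the set of triangulations of height $h$, and $\cC_{h,N}$ for those among them of size $N$.

A \emph{heap} on a finite set $A\subset\mathbb N$ is a word with letters in $A$, considered up to interchanges of adjacent letters that differ by at least $2$. Heaps are multiplied by concatenation. The profile $L(H)$ of a heap counts the occurrences of each letter, and $|H|$ is its length. A \emph{last letter} of $H$ is one that can be moved to the end, and $H$ is \emph{full} on $A$ if it contains every letter of $A$. For matrices $x_t$ such that $x_s$ and $x_t$ commute when $|s-t|\geq2$, the product $x_H$ along the word is well defined. We set
$$
I_A=I\big((x_t)_{t\in A}\big)=\sum_{D}(-1)^{|D|}\prod_{t\in D}x_t\,,
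$$
where $D$ runs over the subsets of $A$ containing no two consecutive integers. Then $I_\emptyset=1$ and
\begin{equation}\label{Irec}
I_A=I_{A\setminus\{t\}}-x_t\,I_{A\setminus\{t-1,t,t+1\}}\,,\qquad t\in A\,.
\end{equation}
We use the following standard facts, see \cite{CF,Viennot,Diekert}.
\begin{itemize}
\item[(H1)] A heap is determined by its subwords in the pairs of letters $\{t,t+1\}$. Every family of such words with compatible numbers of letters comes from a heap.
\item[(H2)] Every heap is represented by exactly one \emph{normal} word, i.e.\ a word $t_1\cdots t_N$ with $t_{i+1}\leq t_i+1$ for all $i$.
\item[(H3)] If the sum of $x_H$ over all heaps on $A$ converges absolutely, then $I_A$ is invertible and the sum equals $I_A^{-1}$. For $B\subseteq A$, the sum over those heaps with no last letter in $B$ equals $I_A^{-1}I_B$.
\end{itemize}
The inversion formula (H3) was applied to causal triangulations in \cite{DG}, and with matrix weights in \cite{BLZ}.

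A heap $H$ on $[1,h]$ defines a surface as follows. Start from a path with one vertex at each level $0,\dots,h+1$. On reading the letter $t$, add a vertex at level $t$ and join it to the most recent vertices at levels $t-1$, $t$ and $t+1$. The subword in $\{t,t+1\}$ then lists, from left to right, the triangles between levels $t$ and $t+1$. If $H$ is full, identifying the initial and the final path gives a causal triangulation. Conversely, cutting a triangulation along a vertical path gives a full heap.

We identify $T\in\cC_h$ with the heap obtained by cutting along the path that starts with the root and always continues along the rightmost upward edge. In this way $\cC_h$ becomes the set of full heaps on $[1,h]$ whose normal word begins with $1$. These words list the heights of the vertices of a planar tree in depth-first order, so this is the bijection of \cite{MYZ,DJW}. With
$$
V=12\cdots h\,,
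$$
we have $VH\in\cC_h$ for every heap $H$ on $[1,h]$.

\subsection{Partition functions}\label{sec:2.2}

For $t\in[1,h]$, define a matrix $X_t$ indexed by spin configurations $\sigma=(\sigma_0,\dots,\sigma_{h+1})$ by
\begin{equation}\label{defX}
X_t(\sigma,\sigma')=w(\sigma_t,\sigma'_t)\prod_{s=t\pm1}\big(w(\sigma_s,\sigma_t)\,w(\sigma_s,\sigma'_t)\big)^{1/2}
\end{equation}
if $\sigma$ and $\sigma'$ agree outside $t$, and by $0$ otherwise. Since the $q\times q$ matrix $w$ is positive semidefinite, $X_t\succeq0$. Since $X_t$ is diagonal in $\sigma_{t\pm1}$, it commutes with $X_s$ for $|s-t|\geq2$. In \eqref{defX} each of the two new triangles carries the square root of the weight of its timelike edges. Hence
\begin{equation}\label{trace}
Z(T)=\tr X_H
\end{equation}
whenever $H$ is obtained by cutting $T$ along a vertical path.

Let $z(H)$ be the sum of those entries of $X_H$ for which both pole spins equal $1$. Any other choice of pole spins gives a sum at most $z(H)$, as one sees by writing each edge factor as $1+v\delta_{ab}$ with $v\geq0$ and expanding. Moreover, $X_V(\sigma,\sigma')\geq1$ if $\sigma$ and $\sigma'$ agree at the poles. It follows that
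\begin{equation}\label{zineq}
z(HH')\leq z(H)z(H')\leq z(HVH')\,,\qquad z(H)\leq Z(VH)\,,\qquad Z(T)\leq q^2z(T)\,.
\end{equation}
For a vector $\xi$ of $h$ positive numbers we write $\xi^L=\prod_t\xi_t^{L_t}$. The three series
$$
\sum_{T\in\cC_h}\xi^{L(T)}Z(T)\,,\qquad\sum_H\xi^{L(H)}z(H)\,,\qquad\sum_H\xi^{L(H)}X_H
$$
thus converge or diverge together. If they converge we call $\xi$ \emph{admissible}. Set
$$
Z_{h,N}=\sum_{T\in\cC_{h,N}}Z(T)\,,
$$
and let $g_h$ be the radius of convergence of $\sum_NZ_{h,N}g^N$.

\begin{lem}\label{lem:basic} The following statements hold.
\begin{itemize}
\item[i)] If $\xi$ is admissible, then $\sum_{|H|=N}\xi^{L(H)}z(H)\leq(\xi_1\cdots\xi_h)^{-1}$ for all $N$.
\item[ii)] $Z_{h,N}\geq g_h^{\,h-N}$ for $N\geq h$.
\item[iii)] The sequence $(g_h)$ is non-increasing, and its limit $g_c$ fulfills
\begin{equation}\label{gcbounds}
\frac1{4(q-1+e^{3\beta})}\leq g_c\leq\frac1q\,.
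\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Let $a$ be the sum in i). If $H_1,\dots,H_k$ are normal words of length $N$, then $H_1V\cdots H_kV$ is normal. By (H2) and \eqref{zineq}, admissibility therefore implies $\sum_k(\xi_1\cdots\xi_h\,a)^k<\infty$, which proves i).

By splitting normal words in two, we see that $a_N=\sum_{|H|=N}z(H)$ is submultiplicative. Hence $a_N\geq g_h^{-N}$, and ii) follows from $Z_{h,N}\geq a_{N-h}$.

A heap on $[1,h]$ is also a heap on $[1,h+1]$, and this does not decrease $z$. So $g_{h+1}\leq g_h$. For $h=1$ we have $a_N\geq q^N$, which gives the upper bound in \eqref{gcbounds}. For the lower bound, drop the identification of the final with the initial path and sum over the spins in reverse order of creation. Each vertex is created with three edges, so H\"older's inequality gives $Z(T)\leq q^{h+2}(q-1+e^{3\beta})^{|T|}$. Since $|\cC_{h,N}|\leq4^N$, the bound follows.
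\end{proof}

\subsection{The effective action}\label{sec:2.3}

Let $Z(L)$ and $z(L)$ be the sums of $Z(T)$ and of $z(H)$ over the triangulations and the heaps with profile $L$. For $L\in\mathbb N^h$ we define the \emph{effective action}
\begin{equation}\label{defS}
S(L)=-\lim_{k\to\infty}\frac1k\ln\big(g_c^{k|L|}Z(kL)\big)\,.
\end{equation}

\begin{lem}\label{lem:S}
The limit \eqref{defS} exists and is unchanged if $Z$ is replaced by $z$. It extends to a convex function on $]0,\infty[^h$ that is homogeneous of degree one. A vector $y\in\mathbb R^h$ fulfills
\begin{equation}\label{dual}
y\cdot L\leq S(L)\quad\mbox{for all }L\in\mathbb N^h
\end{equation}
if and only if $(g_ce^{y_t-\epsilon})_{t=1}^h$ is admissible for every $\epsilon>0$.
\end{lem}

\begin{proof}
Let $\one=(1,\dots,1)$ and $u(L)=g_c^{|L|}z(L-\one)$. By (H1), the map $(H,H')\mapsto HVH'$ is injective on pairs with given profiles. Hence \eqref{zineq} gives $u(L+L')\geq u(L)u(L')$. Also, $\ln u(L)=O(|L|)$ for fixed $h$. Thus $\tilde S(L)=-\lim_k\frac1k\ln u(kL)$ exists, it is subadditive and homogeneous, and $u(L)\leq e^{-\tilde S(L)}$. Its homogeneous extension to positive rational vectors is convex and locally bounded, and therefore extends continuously. The inequalities
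$$
z(kL-\one)\leq Z(kL)\leq q^2z(kL)\,,\qquad u(kL+\one)\,u(2L-\one)\leq u((k+2)L)
$$
show that both limits in the statement equal $\tilde S(L)$.

If \eqref{dual} holds, then $u(L)e^{y\cdot L}\leq1$, so $\sum_Lu(L)e^{y\cdot L-\epsilon|L|}$ converges. This is the stated admissibility. Conversely, if this series converges, its terms are bounded along each sequence $kL$, whence $y\cdot L-\epsilon|L|\leq S(L)$.
\end{proof}

Taking $y$ constant, we get
\begin{equation}\label{ghS}
\ln\frac{g_h}{g_c}=\inf_{L\in\mathbb N^h}\frac{S(L)}{|L|}\,.
\end{equation}
In particular, $y=0$ fulfills \eqref{dual}. Letting $\epsilon\to0$ in Lemma \ref{lem:basic} i) shows that
\begin{equation}\label{apriori}
\sum_{|H|=N}g_c^{N}e^{y\cdot L(H)}z(H)\leq g_c^{-h}\qquad\mbox{if $y\geq0$ fulfills \eqref{dual}}.
\end{equation}

For $\beta=0$ we have $g_c=\frac1{4q}$ and $z(L)=q^{|L|+h}\prod_t\binom{L_t+L_{t+1}}{L_t}$. By Stirling's formula the action is then
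$$
S_0(L)=\sum_{t=0}^h\psi(L_t,L_{t+1})\,,\qquad\psi(a,b)=a\ln\frac{2a}{a+b}+b\ln\frac{2b}{a+b}\,.
$$
With $u=\frac{a-b}{a+b}$ one has $\psi(a,b)=(a+b)\sum_{k\geq1}\frac{u^{2k}}{2k(2k-1)}$, and hence
\begin{equation}\label{psi}
\tfrac12\big(\sqrt a-\sqrt b\big)^2\leq\frac{(a-b)^2}{2(a+b)}\leq\psi(a,b)\leq\ln2\cdot\frac{(a-b)^2}{a+b}\leq2\big(\sqrt a-\sqrt b\big)^2\,.
\end{equation}

\section{The upper bound}\label{sec:3}

\subsection{Localisation for non-commuting weights}\label{sec:3.1}

For numbers $x_t\geq0$, the polynomial $I(x_1,\dots,x_n)$ is the determinant of a tridiagonal matrix. Its positivity on a long interval can be deduced from positivity on short intervals by a partition of unity. For matrices $x_t$ there is no such determinant formula, and the next lemma is what allows us to combine the short intervals.

\begin{lem}\label{lem:factor}
Let $\cA$ be a unital algebra of real matrices, closed under transposition. Let $p_j>0$ be finitely many numbers with sum $1$, and let $M_j,P\in\cA$ fulfill $M_j\succeq0$, $P\succ0$ and $\sum_jp_jM_j\preceq P$. Then there exist $d_j\in\cA$ such that
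$$
\sum_jp_jd_j=1\qquad\mbox{and}\qquad d_j^{\top}M_jd_j\preceq P\quad\mbox{for all }j\,.
$$
\end{lem}

\begin{proof}
If $d_j$ solves the problem for $P^{-1/2}M_jP^{-1/2}$ and $1$, then $P^{-1/2}d_jP^{1/2}$ solves it for $M_j$ and $P$. So we may assume $P=1$. Since $\frac2{1+m}\geq\frac{3-m}2$ for $m\geq0$, we have
$$
R:=\sum_j2p_j(1+M_j)^{-1}\succeq1\,.
$$
Set $d_j=2(1+M_j)^{-1}R^{-1}$. Then $\sum_jp_jd_j=1$, and $4m\leq(1+m)^2$ gives $d_j^\top M_jd_j\preceq R^{-2}\preceq1$.
\end{proof}

\begin{prop}\label{prop:loc}
Let $X_1,\dots,X_{n+h}$ be any positive semidefinite real matrices such that $X_s$ and $X_t$ commute for $|s-t|\geq2$. Let $\xi_1,\dots,\xi_h>0$ and assume that
\begin{equation}\label{window}
I(\xi_{j+1}X_{t+1},\dots,\xi_{j+i}X_{t+i})\succeq0\qquad\mbox{for }\ 0\leq t\leq n\,,\quad0\leq j<j+i\leq h\,.
\end{equation}
Let $\varphi_0,\dots,\varphi_h>0$ fulfill $\sum_j\varphi_j^2=1$, and set $\rho=\sum_{j=1}^h\sqrt{\xi_j}\,\varphi_{j-1}\varphi_j$. Then
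$$
I(\rho^2X_1,\dots,\rho^2X_n)\succ0\,.
$$
\end{prop}

\begin{proof}
Let $\cA_t$ be the unital algebra generated by $X_1,\dots,X_t$, consisting of the scalars for $t\leq0$. Note that $\cA_{t-1}$ commutes with $X_s$ for $s\geq t+1$. For $0\leq t\leq n$ and $0\leq j\leq h$, let $\cK_{t,j}$ be the set of pairs $(Q_0,Q_1)\in\cA_{t-1}\times\cA_t$ such that the recursion
$$
Q_{i+1}=Q_i-\xi_{j+i}X_{t+i}Q_{i-1}\,,\qquad i=1,\dots,h-j\,,
$$
yields a sequence $Q_0,\dots,Q_{h-j+1}$ of positive semidefinite matrices. These sets have three properties.
\begin{itemize}
\item[a)] $\cK_{t,j}$ is closed under sums, and under $(Q_0,Q_1)\mapsto(c^\top Q_0c,\,c^\top Q_1c)$ for $c\in\cA_{t-1}$.
\item[b)] It contains $(R,R)$ whenever $0\preceq R\in\cA_{t-1}$. For $R=1$ this is \eqref{window}, by \eqref{Irec}, and the general case follows from a).
\item[c)] If $(Q_0,Q_1)\in\cK_{t,j}$ with $t<n$ and $j<h$, then $(Q_1,Q_2)\in\cK_{t+1,j+1}$.
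\end{itemize}

Set $P_{-1}=P_0=1$ and $P_t=I(\rho^2X_1,\dots,\rho^2X_t)$. We show by induction on $t$ that there exist $Y_0,\dots,Y_h$ with
\begin{equation}\label{IH}
(P_{t-1},Y_j)\in\cK_{t,j}\,,\qquad Y_0=P_{t-1}\succ0\,,\qquad\sum_{j=0}^h\varphi_j^2Y_j\preceq P_t\,.
\end{equation}
This suffices, since \eqref{IH} implies $P_t\succeq\varphi_0^2P_{t-1}\succ0$. For $t=0$ we take $Y_j=1$.

Assume \eqref{IH} holds for some $t<n$. For $j=0,\dots,h-1$ set
$$
p_j=\rho^{-1}\sqrt{\xi_{j+1}}\,\varphi_j\varphi_{j+1}\,,\qquad M_j=p_j^{-1}\varphi_j^2Y_j\,.
$$
Lemma \ref{lem:factor} applies with $P=P_t$ and gives $d_j\in\cA_t$. The matrices $c_j=p_j^{-1/2}\varphi_jd_j$ fulfill $c_j^\top Y_jc_j\preceq P_t$.

Let $B=X_{t+1}P_{t-1}$, which is positive semidefinite because its factors commute. By c), the pair $(Y_j,\,Y_j-\xi_{j+1}B)$ belongs to $\cK_{t+1,j+1}$. We transform it by $c_j$ as in a), and add $(R,R)$ with $R=P_t-c_j^\top Y_jc_j$. This gives
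$$
(P_t,Y'_{j+1})\in\cK_{t+1,j+1}\,,\qquad\mbox{where}\quad Y'_{j+1}=P_t-\xi_{j+1}c_j^\top Bc_j\,.
$$
With $Y'_0=P_t$ we also have $(P_t,Y_0')\in\cK_{t+1,0}$, by b). Since $\sum_jp_jd_j=1$,
$$
\sum_jp_j\,d_j^\top Bd_j-B=\sum_jp_j(d_j-1)^\top B(d_j-1)\succeq0\,.
$$
Using $\xi_{j+1}\varphi_j^2\varphi_{j+1}^2=\rho^2p_j^2$, we conclude that
$$
\sum_{j=0}^h\varphi_j^2Y'_j=P_t-\rho^2\sum_{j=0}^{h-1}p_j\,d_j^\top Bd_j\preceq P_t-\rho^2B=P_{t+1}\,,
$$
which completes the induction.
\end{proof}

\subsection{Comparison with pure gravity}\label{sec:3.2}

\begin{thm}\label{thm:upper}
For all $q$, $\beta$, $h$ and $L\in\mathbb N^h$ it holds that $S(L)\leq S_0(L)$.
\end{thm}

\begin{proof}
Let $\xi$ be admissible, and let $\varphi$ and $\rho$ be as in Proposition \ref{prop:loc}. We first show that
\begin{equation}\label{rhogc}
\rho^2\leq g_c\,.
\end{equation}
Fix $n$ and consider the matrices \eqref{defX} for height $n+h$. For $0\leq u\leq1$, the sum over heaps with weights $u\xi_{j+1}X_{t+1},\dots,u\xi_{j+i}X_{t+i}$ converges, because \eqref{defX} is translation invariant. By (H3) the corresponding matrix $I$ is invertible. It is symmetric, continuous in $u$ and equal to $1$ at $u=0$, so it is positive definite. Hence Proposition \ref{prop:loc} applies to $u\xi$ for $0<u\leq1$, and shows that $I(gX_1,\dots,gX_n)$ is invertible for $0<g\leq\rho^2$.

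The entries of its inverse are rational functions of $g$ with non-negative Taylor coefficients, and the smallest of their radii of convergence is $g_n$. By Pringsheim's theorem one of them is singular at $g_n$. Thus $g_n>\rho^2$ for all $n$, which proves \eqref{rhogc}.

Now fix $L$. Since $S$ is convex and homogeneous, there is a vector $y$ that fulfills \eqref{dual} and has $y\cdot L=S(L)$. By Lemma \ref{lem:S} and \eqref{rhogc},
$$
\sum_{t=1}^he^{y_t/2}\varphi_{t-1}\varphi_t\leq1\,.
$$
Choose $\varphi_t^2=(L_t+L_{t+1})/(2|L|)$. Jensen's inequality with weights $L_t/|L|$ then gives
\begin{align*}
0&\geq2\sum_{t=1}^hL_t\ln\Big(\frac{|L|}{L_t}e^{y_t/2}\varphi_{t-1}\varphi_t\Big)\\
&=\sum_{t=1}^hL_t\Big(y_t+\ln\frac{L_{t-1}+L_t}{2L_t}+\ln\frac{L_t+L_{t+1}}{2L_t}\Big)=S(L)-S_0(L)\,.\qedhere
\end{align*}
\end{proof}

\section{The lower bound}\label{sec:4}

\subsection{Gaussian domination}\label{sec:4.1}

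We now decompose the surface of a heap into strips between neighbouring levels. A \emph{string} of length $\ell\geq0$ is a sequence $\alpha=(\alpha_0,\dots,\alpha_\ell)$ of spins. Set $p=1-e^{-\beta}$, so that $w(a,b)=(1-p\delta_{ab})^{-1}$. For strings $\alpha,\alpha'$ of lengths $\ell,\ell'$ and for $p<\lambda\leq1$, define
$$
K_\lambda(\alpha,\alpha')=\sum_\gamma\prod_{(i,j)\in\gamma}\frac1{\lambda-p\,\delta_{\alpha_i\alpha'_j}}\,,
$$
where $\gamma$ runs over the lattice paths from $(0,0)$ to $(\ell,\ell')$ with steps $(1,0)$ and $(0,1)$. Such a path describes a triangulated strip, and its $\ell+\ell'+1$ points are the timelike edges. Thus $K:=K_1$ is the total weight of a strip with given boundary spins. Similar sums, with diagonal steps allowed, are used to compare time series, and a criterion for their positivity was given in \cite{CVBM}. We need a strict form of the Cauchy-Schwarz inequality for $K$. Set
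$$
\eta(\theta)=e^\beta\Big(1-\frac1{\cosh\theta}\Big)\,,\qquad\mbox{so that}\quad 0\leq\eta(\theta)\leq\tfrac12e^\beta\theta^2\,.
$$

\begin{lem}\label{lem:gauss}
Let $f$ and $f'$ be non-negative functions on the strings of length $\ell$ and $\ell'$, respectively. For $\theta\in\mathbb R$ with $\eta(\theta)<1$ it holds that
$$
\langle f,Kf'\rangle\leq e^{-\theta(\ell-\ell')}\big(1-\eta(\theta)\big)^{-(\ell+\ell'+1)}\langle f,Kf\rangle^{1/2}\langle f',Kf'\rangle^{1/2}\,.
$$
\end{lem}

\begin{proof}
Divide the unit interval $U$ into $\ell+1$ parts by $\ell$ independent uniform points, and colour the parts $\alpha_0,\dots,\alpha_\ell$ from left to right. Let $\chi_\alpha\in L^2(U\times\{1,\dots,q\})$ be the indicator function of the graph of this colouring. Construct $\chi'_{\alpha'}$ in the same way, independently. Then $\langle\chi_\alpha,\chi'_{\alpha'}\rangle$ is the measure of the set where the two colourings agree.

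Write each factor in $K_\lambda$ as $\int_0^\infty e^{-(\lambda-p\delta)u}du$. A path $\gamma$ together with $\ell+\ell'+1$ holding times $u$ is equivalent to their sum $r$ together with $\ell$ and $\ell'$ ordered jump times between $0$ and $r$. This correspondence preserves Lebesgue measure. After rescaling by $r$ we get
\begin{equation}\label{Kint}
K_\lambda(\alpha,\alpha')=\int_0^\infty e^{-\lambda r}\frac{r^{\ell+\ell'}}{\ell!\,\ell'!}\;\mathbb E\,e^{pr\langle\chi_\alpha,\chi'_{\alpha'}\rangle}\,dr\,.
\end{equation}

Now take $\lambda=1/\cosh\theta$, which exceeds $p$ because $\eta(\theta)<1$. In the direct sum of the tensor powers of $L^2(U\times\{1,\dots,q\})$, define
$$
\Phi_r(\alpha)=e^{-\lambda r/2}\,\frac{r^\ell}{\ell!}\,\bigoplus_{n\geq0}\Big(\frac{(pr)^n}{n!}\Big)^{1/2}\mathbb E\big(\chi_\alpha^{\otimes n}\big)\,.
$$
These vectors have inner products
$$
\langle\Phi_r(\alpha),\Phi_{r'}(\alpha')\rangle=e^{-\lambda(r+r')/2}\,\frac{r^\ell\,r'^{\,\ell'}}{\ell!\,\ell'!}\;\mathbb E\,e^{p\sqrt{rr'}\langle\chi_\alpha,\chi'_{\alpha'}\rangle}\,.
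$$
Writing $\Phi_r(f)=\sum_\alpha f(\alpha)\Phi_r(\alpha)$ and comparing with \eqref{Kint}, we find
$$
\int_0^\infty\big\langle\Phi_{re^\theta}(f),\Phi_{re^{-\theta}}(f')\big\rangle\,dr=e^{\theta(\ell-\ell')}\langle f,Kf'\rangle\,,\qquad\int_0^\infty\|\Phi_r(f)\|^2\,dr=\langle f,K_\lambda f\rangle\,.
$$
We apply the Cauchy-Schwarz inequality to the first integral. The Jacobians $e^{\pm\theta}$ cancel, so
$$
e^{\theta(\ell-\ell')}\langle f,Kf'\rangle\leq\langle f,K_\lambda f\rangle^{1/2}\langle f',K_\lambda f'\rangle^{1/2}\,.
$$
Each factor in $K_\lambda$ is at most $\frac{1-p}{\lambda-p}=(1-\eta(\theta))^{-1}$ times the corresponding factor in $K$. As $f\geq0$, this gives $\langle f,K_\lambda f\rangle\leq(1-\eta(\theta))^{-(2\ell+1)}\langle f,Kf\rangle$, and likewise for $f'$.
\end{proof}

\begin{prop}\label{prop:gauss}
If $\eta(\theta_t)<1$ for $t=0,\dots,h$, then for all $L\in\mathbb N^h$,
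\begin{equation}\label{gauss}
S(L)\geq\sum_{t=0}^h\Big(\theta_t(L_t-L_{t+1})+(L_t+L_{t+1})\ln\big(1-\eta(\theta_t)\big)\Big)\,.
\end{equation}
\end{prop}

\begin{proof}
For a string of length $\ell$ set $m(\alpha)=g_c^\ell\prod_{i=1}^\ell w(\alpha_{i-1},\alpha_i)$. Let $\mathsf K_{\ell,\ell'}$ be the finite matrix with entries $m(\alpha)^{1/2}K(\alpha,\alpha')m(\alpha')^{1/2}$, where $\alpha,\alpha'$ have lengths $\ell,\ell'$. Let $\mathbf e$ be the unit vector of the string $(1)$. By (H1),
\begin{equation}\label{transfer}
g_c^{|L|}z(L)\leq\langle\mathbf e,\mathsf K_{0,L_1}\mathsf K_{L_1,L_2}\cdots\mathsf K_{L_h,0}\,\mathbf e\rangle\leq e^{\beta(h+1)}g_c^{|L|}z(L)\,.
\end{equation}
Indeed, the two sums differ only in that $z$ gives weight $w^{1/2}$ instead of $w$ to the first and the last timelike edge of each strip.

Apply \eqref{transfer} to the constant profile $(\ell,\dots,\ell)$ of height $n$. By \eqref{apriori} with $y=0$, the vector $b=\mathsf K_{\ell,0}\mathbf e$ fulfills $\langle b,\mathsf K_{\ell,\ell}^{\,n-1}b\rangle\leq e^{\beta(n+1)}g_c^{-n}$. The matrix $\mathsf K_{\ell,\ell}$ is symmetric, and both it and $b$ have positive entries. Letting $n\to\infty$, the Perron-Frobenius theorem gives $\|\mathsf K_{\ell,\ell}\|\leq e^\beta/g_c$ for $\ell\geq1$. Hence $M=\sup_{\ell\geq0}\|\mathsf K_{\ell,\ell}\|$ is finite.

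The norm of a matrix with positive entries is attained on non-negative vectors, so Lemma \ref{lem:gauss} implies
$$
\|\mathsf K_{\ell,\ell'}\|\leq Me^{-\theta(\ell-\ell')}\big(1-\eta(\theta)\big)^{-(\ell+\ell'+1)}\,.
$$
Inserting this in \eqref{transfer} for the profile $kL$ and letting $k\to\infty$ proves \eqref{gauss}.
\end{proof}

\subsection{The action and the critical exponent}\label{sec:4.2}

From now on we write $\kappa=\frac13e^{-\beta}$.

\begin{thm}\label{thm:main}
For all $q\geq2$, $\beta\geq0$, $h\geq1$ and $L\in\mathbb N^h$ it holds that
$$
\kappa\,S_0(L)\leq S(L)\leq S_0(L)\,.
$$
\end{thm}

\begin{proof}
The upper bound is Theorem \ref{thm:upper}. For the lower bound, consider the term of \eqref{gauss} with $(L_t,L_{t+1})=(a,b)$, and set
$$
u=\frac{a-b}{a+b}\,,\qquad\theta_t=e^{-\beta}u\,,\qquad x=\tfrac12e^{-\beta}u^2\,.
$$
Then $\eta(\theta_t)\leq x\leq\frac12$, and $\ln(1-x)\geq-\frac32x$ in this range. So the term is at least
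$$
(a+b)\big(2x+\ln(1-x)\big)\geq\frac{e^{-\beta}}4\,\frac{(a-b)^2}{a+b}\geq\frac{e^{-\beta}}{4\ln2}\,\psi(a,b)\,,
$$
by \eqref{psi}. Since $4\ln2<3$, the theorem follows.
\end{proof}

Together with \eqref{psi} and the Cauchy-Schwarz inequality, the lower bound shows that
\begin{equation}\label{oneslice}
S(L)\geq\frac{\kappa\,L_t}{2\min\{t,h+1-t\}}\,,\qquad1\leq t\leq h\,.
\end{equation}
The next corollary gives the exponent $\nu=\frac12$ in two forms. For the second, consider height $2n-1$ and $g=g_ce^{-\delta}$, and give each vertex of the middle slice an additional weight $e^\tau$. By Lemma \ref{lem:S}, the critical value of $\tau$ is
$$
\tau_n(\delta)=\inf_{L\in\mathbb N^{2n-1}}\frac{S(L)+\delta|L|}{L_n}\,.
$$

\begin{cor}\label{cor:nu} For all $q\geq2$ and $\beta\geq0$ the following statements hold.
\begin{itemize}
\item[i)] For all $h\geq1$,
$$
\Big(1+\tan^2\frac\pi{h+2}\Big)^{\kappa}\leq\frac{g_h}{g_c}\leq1+\tan^2\frac\pi{h+2}\,,
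$$
and $\liminf_{h\to\infty}h^2(g_h/g_c-1)\geq\pi^2e^{-\beta}$.
\item[ii)] There are absolute constants $c,C>0$ such that, for $n\geq1$ and $0\leq\delta\leq1$,
$$
c\,e^{-\beta}\big(n^{-1}+\sqrt\delta\big)\leq\tau_n(\delta)\leq C\big(n^{-1}+\sqrt\delta\big)\,.
$$
\end{itemize}
\end{cor}

\begin{proof}
By \eqref{pure} and \eqref{ghS} at $\beta=0$, the infimum of $S_0(L)/|L|$ is $\ln(1+\tan^2\frac\pi{h+2})$. The first claim thus follows from Theorem \ref{thm:main} and \eqref{ghS}. For the limit, fix $0<\gamma<\pi$ and use \eqref{gauss} with
$$
\theta_t=e^{-\beta}\,\frac\gamma h\tan\Big(\gamma\Big(\frac th-\frac12\Big)\Big)\,.
$$
Uniformly in $t$ we have $\theta_t=O(h^{-1})$ and $\theta_t-\theta_{t-1}=e^{-\beta}\gamma^2h^{-2}+e^\beta\theta_t^2+O(h^{-3})$. The coefficient of $L_t$ in \eqref{gauss} is therefore
$$
\theta_t-\theta_{t-1}+\ln\big(1-\eta(\theta_t)\big)+\ln\big(1-\eta(\theta_{t-1})\big)=e^{-\beta}\gamma^2h^{-2}+O(h^{-3})\,.
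$$
Using \eqref{ghS} and letting $h\to\infty$ and then $\gamma\to\pi$ proves i).

For ii), put $f_t=(L_t/L_n)^{1/2}$. By Theorem \ref{thm:main} and \eqref{psi}, it suffices to estimate the infimum of
$$
E(f)=\sum_t(f_{t+1}-f_t)^2+\delta\sum_tf_t^2
$$
over $f\geq0$ with $f_0=f_{2n}=0$ and $f_n=1$. A tent function whose half-width is of order $\min\{n,\delta^{-1/2}\}$ gives the upper bound. The Cauchy-Schwarz inequality gives $E(f)\geq n^{-1}$, and also $1\leq\sum_t|f_{t+1}^2-f_t^2|\leq\delta^{-1/2}E(f)$ for $\delta>0$.
\end{proof}

\section{Triangulations of fixed size}\label{sec:5}

In this section constants may depend on $q$, $\beta$ and $\mu$.

\subsection{Exponential height weight}\label{sec:5.1}

It is convenient to measure height and width together by
$$
D(T)=h(T)+\frac{|T|}{h(T)^2}+\frac{W(T)}{h(T)}\,.
$$
We always have $D(T)\geq|T|^{1/3}$. Since $W(T)\geq|T|/h(T)$, a bound $D(T)\leq K|T|^{1/3}$ implies
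\begin{equation}\label{shape}
K^{-1/2}|T|^{1/3}\leq h(T)\leq K|T|^{1/3}\,,\qquad K^{-1}|T|^{2/3}\leq W(T)\leq K^2|T|^{2/3}\,.
\end{equation}

\begin{lem}\label{lem:finite}
There are constants $c,C>0$ such that, for all $N\geq h\geq1$,
\begin{align}
\sum_{T\in\cC_h}g_c^{|T|}Z(T)\,e^{cD(T)}&\leq e^{Ch}\,,\label{finup}\\
g_c^NZ_{h,N}&\geq e^{-C(h+N/h^2)}\,.\label{finlow}
\end{align}
\end{lem}

\begin{proof}
By \eqref{ghS}, Corollary \ref{cor:nu} i) and \eqref{oneslice}, there is a $c>0$ such that $S(L)\geq2c|L|/h^2+cL_t/h$ for all $h$, $t$ and $L$. Apply \eqref{apriori} to this linear form and sum over $t$. With \eqref{zineq} this gives
$$
\sum_{T\in\cC_{h,N}}g_c^NZ(T)\,e^{cN/h^2+cW(T)/h}\leq q^2h\,g_c^{-h}e^{-cN/h^2}\,.
$$
Summing over $N$ proves \eqref{finup}. The bound \eqref{finlow} follows from Lemma \ref{lem:basic} ii) and the upper bound in Corollary \ref{cor:nu} i).
\end{proof}

Two triangulations $T\in\cC_h$ and $T'\in\cC_{h'}$ can be \emph{joined} as follows. After the first letter $h$ in the normal word of $T$, insert the letter $h+1$ followed by the normal word of $T'$ shifted by $h+1$. This is an injection of $\cC_h\times\cC_{h'}$ into $\cC_{h+h'+1}$, and the result has size $|T|+|T'|+1$. Its graph is obtained by identifying the upper pole of $T$ with the lower pole of $T'$ and adding three edges, so its partition function is at least $Z(T)Z(T')/q$. Hence the numbers $U_h=\sum_{T\in\cC_h}g_c^{|T|}Z(T)$ fulfill $U_{h+h'+1}\geq\frac{g_c}qU_hU_{h'}$. By \eqref{finup} and Fekete's lemma,
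\begin{equation}\label{muc}
\mu_c:=\lim_{h\to\infty}\frac1h\ln U_h
\end{equation}
exists and is finite.

For $\mu\in\mathbb R$, we define a probability measure on the triangulations of size $N$ by
$$
\nu_N^{(\mu)}(T)=\frac{e^{-\mu h(T)}Z(T)}{Z_N^{(\mu)}}\,,\qquad Z_N^{(\mu)}=\sum_{h=1}^Ne^{-\mu h}Z_{h,N}\,.
$$
For $\beta=0$ it corresponds to the measure on trees studied in \cite{DU}.

\begin{thm}\label{thm:mu} For all $q\geq2$ and $\beta\geq0$ the following statements hold.
\begin{itemize}
\item[i)] If $\mu<\mu_c$, there is an $\epsilon>0$ such that $\nu_N^{(\mu)}(h(T)\geq\epsilon N)\to1$ as $N\to\infty$.
\item[ii)] If $\mu>\mu_c$, there is a $K$ such that $e^{-KN^{1/3}}\leq g_c^NZ_N^{(\mu)}\leq e^{-N^{1/3}/K}$ for $N$ large, and
$$
\nu_N^{(\mu)}\Big(\frac1K\leq\frac{h(T)}{N^{1/3}}\leq K\,,\ \ \frac1K\leq\frac{W(T)}{N^{2/3}}\leq K\Big)\to1\quad\mbox{as }N\to\infty\,.
$$
\item[iii)] The transition point fulfills $\displaystyle e^{\mu_c}\geq\frac{e^\beta(q-1+e^{2\beta})}{4(q-1+e^{3\beta})}$.
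\end{itemize}
\end{thm}

\begin{proof}
Let $\mu<\mu_c$. By \eqref{finup}, the sizes above $h^4$ contribute at most $e^{Ch-ch^2}$ to $U_h$. In view of \eqref{muc} we can therefore find $h_0$ and $N_0$ such that
$$
q^{-1}e^{-\mu(h_0+1)}g_c^{N_0+1}Z_{h_0,N_0}>1\,.
$$
Join $\lfloor\frac{N-1}{N_0+1}\rfloor$ elements of $\cC_{h_0,N_0}$ and one triangulation of height $1$ having the remaining, bounded, size. This shows that $g_c^NZ_N^{(\mu)}\geq e^{c_1N}$ for some $c_1>0$ and $N$ large. The heights below $\epsilon N$ contribute at most $Ne^{(C+|\mu|)\epsilon N}$ to $g_c^NZ_N^{(\mu)}$, which proves i).

Let $\mu>\mu_c$. Then $e^{-\mu h}U_h$ decays exponentially. Interpolating between this and \eqref{finup} by H\"older's inequality, we find a $c_2>0$ such that
\begin{equation}\label{expD}
\sum_{h\geq1}\sum_{T\in\cC_h}e^{-\mu h}g_c^{|T|}Z(T)\,e^{c_2D(T)}<\infty\,.
\end{equation}
Since $D(T)\geq|T|^{1/3}$, this gives the upper bound on $Z_N^{(\mu)}$. Taking $h=\lceil N^{1/3}\rceil$ in \eqref{finlow} gives a lower bound $g_c^NZ_N^{(\mu)}\geq e^{-C_2N^{1/3}}$. By \eqref{expD} it follows that
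$$
\nu_N^{(\mu)}\big(D(T)>KN^{1/3}\big)\leq{\rm cst}\cdot e^{(C_2-c_2K)N^{1/3}}\,.
$$
For $K$ large this tends to $0$, and ii) follows from \eqref{shape} after enlarging $K$.

Finally, the triangulation $V\in\cC_h$ consists of $h$ loops, $h-1$ double edges and one edge at each pole. So $Z(V)=qe^{\beta h}(q-1+e^{2\beta})^{h-1}(q-1+e^\beta)^2$. Now iii) follows from $U_h\geq g_c^hZ(V)$ and \eqref{gcbounds}.
\end{proof}

For example, iii) gives $\mu_c>0$ if $e^\beta=6$ and $q\geq326$. In that case the Potts model without any height weight has height of order $N$, in contrast to the order $N^{1/2}$ of pure gravity.

\subsection{Droplets for large $q$}\label{sec:5.2}

As in the simulations, we now fix both the height and the size. A slice of length $1$ is called a \emph{pinch}. Let $\cC^*_{h,N}$ be the set of $T\in\cC_{h,N}$ whose first and last slices are pinches, and let $\nu_{h,N}$ be the probability measure on $\cC^*_{h,N}$ proportional to $Z(T)$.

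A \emph{bead} is a triangulation of height at least $2$ whose pinches are exactly its first and last slices. Cutting at the pinches, and supplying each piece with poles, identifies $T\in\cC^*_{h,N}$ with a sequence of beads $B_1,\dots,B_k$ subject only to
\begin{equation}\label{chain}
\sum_i\big(h(B_i)-1\big)=h-1\,,\qquad\sum_i\big(|B_i|-1\big)=N-1\,.
\end{equation}
The vertex of a pinch separates the graph, so the symmetry between the $q$ colours gives
\begin{equation}\label{factorise}
\frac{Z(T)}{Z_*}=\prod_i\frac{Z(B_i)}{Z_*}\,,\qquad Z_*=qe^\beta(q-1+e^\beta)^2\,.
\end{equation}
Let $b_n$ be the sum of $g_c^{|B|-1}Z(B)/Z_*$ over the beads of height $n+1$. It is finite by \eqref{finup}, and $b_1=g_ce^\beta(q-1+e^{2\beta})$. The following estimate, proven in the appendix, shows that long beads can have much smaller weight than chains of pinches.

\begin{prop}\label{prop:gap}
There is an absolute constant $A\geq1$ such that, for each $\beta\geq0$ and all sufficiently large $q$,
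$$
\limsup_{n\to\infty}b_n^{1/n}\leq Ae^{\beta/2}\,.
$$
\end{prop}

\begin{thm}\label{thm:drop}
There is a $\beta_0$ such that the following holds for $\beta\geq\beta_0$ and $q\geq q_0(\beta)$. Let $h,N\to\infty$ in such a way that $h/N^{1/3}\to\infty$ and $h/N\to0$. Then for each $\epsilon>0$ there is a $K$ such that, with $\nu_{h,N}$-probability tending to $1$,
\begin{itemize}
\item[i)] at least $h/K$ of the slices are pinches,
\item[ii)] at least $(1-\epsilon)N$ vertices are contained in at most $K$ beads $B$, each of which fulfills
$$
\frac1K\leq\frac{h(B)}{N^{1/3}}\leq K\,,\qquad\frac1K\leq\frac{W(B)}{N^{2/3}}\leq K\,.
$$
\end{itemize}
\end{thm}

\begin{proof}
Define $\beta_0$ by $e^{\beta_0/2}=6A$. For $q$ large, \eqref{gcbounds} gives $b_1\geq e^\beta/5>Ae^{\beta/2}$. By Proposition \ref{prop:gap} there is then a $\lambda\geq b_1$ with $\sum_nb_n\lambda^{-n}=1$, and the terms of this series decay exponentially. Let $B_1,B_2,\dots$ be independent beads with law
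$$
\mathbb P(B)=\lambda^{1-h(B)}g_c^{|B|-1}Z(B)/Z_*\,.
$$
As in \eqref{expD}, H\"older's inequality and \eqref{finup} give a $c_3>0$ such that
\begin{equation}\label{beadmoment}
\mathbb E\,e^{c_3D(B_1)}<\infty\,.
\end{equation}
Let $\mathcal E$ be the event that $B_1,\dots,B_k$ fulfill \eqref{chain} for some $k$, necessarily smaller than $h$. By \eqref{factorise}, $\nu_{h,N}$ is the law of this chain conditioned on $\mathcal E$.

We first bound $\mathbb P(\mathcal E)$ from below. Let $n=\lceil N^{1/3}\rceil$. By the renewal theorem, the probability that some partial sum of the numbers $h(B_i)-1$ equals $h-1-n$ has a positive limit. By Markov's inequality, $\sum_{i\leq h}|B_i|\leq N/2$ with probability $1-O(h/N)$. Hence, with probability bounded away from $0$, an initial chain reaches height $h-n$ and has size at most $N/2$. Given such a chain, $\mathcal E$ has probability
$$
\lambda^{-n}g_c^{N'-1}\sum_{T\in\cC^*_{n+1,N'}}Z(T)/Z_*
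$$
for some $N'$ between $N/2$ and $N$. Turning both poles into pinches and adding new poles is an injection of $\cC_{n-1,N'-2}$ into $\cC^*_{n+1,N'}$ that does not decrease $Z$. So \eqref{finlow} yields
\begin{equation}\label{PE}
\mathbb P(\mathcal E)\geq e^{-C_3N^{1/3}}
\end{equation}
for some constant $C_3$ and $N$ large.

Next we show that three events have unconditional probability $o(e^{-C_3N^{1/3}})$.

The first is that $\sum_{i\leq\gamma h}(h(B_i)-1)\geq h-1$. For small $\gamma>0$ its probability is exponentially small in $h$, by \eqref{beadmoment}. This suffices since $h/N^{1/3}\to\infty$.

The second is that $D(B_i)>K_1N^{1/3}$ for some $i\leq h$. Its probability is at most ${\rm cst}\cdot Ne^{-c_3K_1N^{1/3}}$, which suffices for $K_1$ large.

The third is that $\sum_{i\leq h}m_i\geq\epsilon N$, where $m_i=|B_i|$ if $|B_i|\leq aN$ and $m_i=0$ otherwise. Set $y=\frac{c_3}2(aN)^{-2/3}$. Then $ym_i\leq\frac{c_3}2D(B_i)$, and by \eqref{beadmoment},
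$$
\mathbb E\,e^{ym_i}\leq1+y\,\mathbb E\big(|B_i|\,e^{c_3D(B_i)/2}\big)\leq e^{C_4y}\,.
$$
For $N$ large the probability is thus at most $e^{y(C_4h-\epsilon N)}\leq\exp(-\frac14c_3\epsilon a^{-2/3}N^{1/3})$, which suffices for small $a>0$.

By \eqref{PE}, the conditional probability of each of the three events given $\mathcal E$ tends to $0$. Outside the first, the chain has more than $\gamma h$ pinches. Outside the third, all but $\epsilon N$ of the vertices in its slices lie in beads of size larger than $aN$, and there are at most $2/a$ of those. Outside the second, each of them has $D(B)\leq K_1a^{-1/3}|B|^{1/3}$. The theorem now follows from \eqref{shape}.
\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\subsection*{Proof of Proposition \ref{prop:gap}}

We write $g=g_c$ and $x_t=gX_t$, and let $I_J$ refer to these matrices. The letters $A_1,A_2,A$ denote absolute constants. Since $g_c<g_h$ for all $h$ by Corollary \ref{cor:nu}, all sums over heaps below converge. As in the proof of Theorem \ref{thm:upper}, each $I_J$ is positive definite, and by (H3) its inverse has non-negative entries. By \eqref{Irec}, $I_J$ decreases in the order $\preceq$ when $J$ grows.

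\medskip
\noindent\emph{Reduction to full heaps.}\;
Let $F$ be the sum of $x_H$ over the full heaps on $[1,h]$. It is symmetric, since reversing a word preserves fullness. Consider a bead $B$ of height $h+2\geq3$. Remove its poles, its two loops, and one copy of the double edge at each pinch. This leaves a triangulation $T$ of height $h$ without pinches, and $Z(B)\leq{\rm cst}\cdot Z(T)$. Moreover, $B$ is determined by the unrooted triangulation $T$ and two of its vertices.

Every vertex of $T$ lies on a vertical path and every slice has at least two vertices. So no vertex other than the poles lies on all vertical paths. By Menger's theorem, applied to the timelike edges directed upwards, there are two vertical paths that meet only at the poles. They cut $T$ into two full heaps $H_1,H_2$, and $g^{|T|}Z(T)=\tr(x_{H_1}x_{H_2})$ by \eqref{trace}. By \eqref{finup}, the beads of size larger than $h^4$ contribute $o(1)$ to $b_{h+1}$. Hence $b_{h+1}\leq{\rm cst}\cdot h^8\tr F^2+o(1)$, and it suffices to prove
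\begin{equation}\label{goal}
\sum_{\sigma,\sigma'}F(\sigma,\sigma')^2\leq{\rm cst}\cdot\big(Ae^{\beta/2}\big)^h\,,
\end{equation}
where the prefactor may depend on $q$ and $\beta$.

\medskip
\noindent\emph{Comparison of the matrices $I_J$.}\;
We take $q\geq e^{6\beta}$ so large that $\frac15\leq gq\leq1$, see \eqref{gcbounds}, and that $\epsilon:=e^{3\beta}\sqrt{5/q}$ is smaller than a suitable absolute constant. Let $\Pi_t$ be the orthogonal projection that averages over $\sigma_t$. Let $G$ be the diagonal matrix given by the product of none, one or both of the factors $w(\sigma_t,\sigma_{t\pm1})^{1/2}$. For fixed spins outside $t$, the $q\times q$ matrix $G^{-1}X_tG$ has entries between $1$ and $e^{3\beta}$. They equal $1$ outside the diagonal, two rows and two columns. Therefore
\begin{equation}\label{nearproj}
\|G^{-1}x_tG-gq\,\Pi_t\|\leq\epsilon\,.
\end{equation}

We claim that
\begin{equation}\label{end}
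I_{J\setminus\{t\}}\preceq10\,I_J\qquad\mbox{if $t$ is an endpoint of the interval $J$}.
\end{equation}
By symmetry we may take $J=[a,b]$ and $t=b$, and we may enlarge $h$ so that $x_{b+1}$ is defined. Write $I^{(j)}=I_{[a,j]}$. By induction on $b$ we may assume $I^{(b-2)}\preceq10I^{(b-1)}$, which is trivial for $b=a$. Set $P=I^{(b-1)}-gq\,\Pi_bI^{(b-2)}$. Both $x_b$ and $\Pi_b$ commute with $I^{(b-2)}$, so \eqref{Irec} and \eqref{nearproj} give
$$
-10\epsilon\,I^{(b-1)}\preceq I^{(b)}-P\preceq10\epsilon\,I^{(b-1)}\,.
$$
From $I^{(b)}-x_{b+1}I^{(b-1)}=I^{(b+1)}\succ0$ we get in the same way $P\succeq(gq\,\Pi_{b+1}-11\epsilon)I^{(b-1)}$. The matrices $P$ and $I^{(b-1)}$ act as the identity on the tensor factor of $\sigma_{b+1}$. Restricting to the range of $\Pi_{b+1}$ therefore yields $P\succeq(gq-11\epsilon)I^{(b-1)}$. Thus $I^{(b)}\succeq(\frac15-21\epsilon)I^{(b-1)}$, which proves \eqref{end}.

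For general $t\in J=[a,b]$, we write $J'=[a,t-1]$, $J''=[t+1,b]$ and $m=1+\min\{|J'|,|J''|\}$. Let $y=\frac\kappa{2m}$. By \eqref{oneslice} and Lemma \ref{lem:S}, the matrix $I_J$ remains positive semidefinite when $x_t$ is replaced by $e^yx_t$. By \eqref{Irec} this means $I_J\succeq(1-e^{-y})I_{J\setminus\{t\}}\succeq\frac y2I_{J\setminus\{t\}}$. Together with \eqref{end}, we have
\begin{equation}\label{middle}
I_{J'}I_{J''}\preceq\gamma_{J,t}\,I_J\,,\qquad\gamma_{J,t}=\begin{cases}10&\mbox{if }m=1\,,\\12e^\beta m&\mbox{if }m>1\,.\end{cases}
\end{equation}

\medskip
\noindent\emph{A family of norms.}\;
For a non-empty interval $J=[a,b]$ we set $J^\circ=[a+1,b-1]$ and
$$
R_J=I_J^{-1}I_{J^\circ}\,,\qquad G_J(\sigma)=\big(w(\sigma_{a-1},\sigma_a)\,w(\sigma_b,\sigma_{b+1})\big)^{1/2}\,,
$$
where $G_J$ is regarded as a diagonal matrix. For the empty interval $J=[a,a-1]$ we set $J^\circ=\emptyset$, $R_J=1$ and $G_J(\sigma)=w(\sigma_{a-1},\sigma_a)^{1/2}$. For row vectors $v$ define
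$$
\|v\|_J=\big(v\,I_{J^\circ}^{-1}\,v^\top\big)^{1/2}\,.
$$
This norm is monotone on vectors with non-negative entries. We claim that
\begin{equation}\label{Rbound}
\|v\,G_J^{-1}R_JG_J\|_J\leq200\,\|v\|_J\,.
\end{equation}
Let $J\neq\emptyset$ and $Y=I_{J^\circ}^{-1/2}I_JI_{J^\circ}^{-1/2}$, so that $Y\succeq\frac1{100}$ by \eqref{end}. Since $G_J$ commutes with $x_t$ for $t\in J^\circ$, the claim says that the inverse of $G_J^{-1}YG_J$ has norm at most $200$.

Now $I_J-I_{J^\circ}$ is a sum of at most three terms $\pm xI_E$. Here $x$ is one of $x_a$, $x_b$, $x_ax_b$, and $E$ is obtained from $J^\circ$ by removing the neighbours of the indices occurring in $x$. The matrix $I_E$ commutes with $x$ and $G_J$, and $I_E\preceq100I_{J^\circ}$ by \eqref{end}. By \eqref{nearproj}, $\|G_J^{-1}xG_J-x\|=O(\epsilon)$. Hence $\|G_J^{-1}YG_J-Y\|=O(\epsilon)$, with an absolute constant. For small $\epsilon$ this is at most $\frac1{200}$, and \eqref{Rbound} follows.

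\medskip
\noindent\emph{Minimal heaps.}\;
Call a full heap on $J$ \emph{minimal} if each of its last letters occurs only once. Let $M_J$ be the sum of $x_H$ over these heaps, with $M_\emptyset=1$. By removing last letters as long as fullness is preserved, every full heap can be written as a minimal one followed by some heap. Thus
\begin{equation}\label{FM}
F\leq M_{[1,h]}\,I_{[1,h]}^{-1}\,.
\end{equation}
A minimal heap on $J$ with last letter $t$ has the form $H'H''t$, where $H'$ and $H''$ are full on $J'$ and $J''$. Write $H'=H'_0H'_1$ with $H'_0$ minimal. A last letter of $H'_1$ occurs at least twice in $H'$, so it cannot be moved past $t$, and hence equals $t-1$. The same applies to $H''$, with $t+1$. By (H3) we obtain
\begin{equation}\label{Mrec}
M_J\leq\sum_{t\in J}M_{J'}R_{J'}\,M_{J''}R_{J''}\,x_t\,.
\end{equation}

Fix a configuration $\omega$ and let $\delta_\omega$ be the corresponding unit row vector. For $J=[a,b]$ put
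$$
\Gamma_J=\prod_{s=a-1}^bw(\omega_s,\omega_{s+1})^{1/2}\,,\qquad v_J=\Gamma_J^{-1}\delta_\omega M_JG_J\,,\qquad u_J=v_J\,G_J^{-1}R_JG_J\,.
$$
These vectors are supported on configurations equal to $\omega$ outside $J$, and we regard them as functions of the spins in $J$. For empty $J$ they equal $1$. We insert \eqref{defX} in \eqref{Mrec} and use $\Gamma_J=\Gamma_{J'}\Gamma_{J''}$. The factors $w(\sigma_{t\pm1},\omega_t)^{1/2}$ of $x_t$ are then absorbed in $u_{J'}$ and $u_{J''}$, through $G_{J'}$ and $G_{J''}$. The factor $w(\sigma_{t-1},\sigma_t)$ remains with exponent $1$ if $J'$ is empty and $\frac12$ otherwise, and similarly for $J''$. Since $w\geq1$, we get $v_J\leq\sum_{t\in J}v_{J,t}$, where
$$
v_{J,t}(\sigma)=g\,u_{J'}(\sigma)\,u_{J''}(\sigma)\,w(\omega_t,\sigma_t)\,w(\sigma_{t-1},\sigma_t)\,w(\sigma_{t+1},\sigma_t)\,.
$$

Set $\Lambda=I_{(J')^\circ}I_{(J'')^\circ}$. By \eqref{end} and \eqref{middle} we have $I_{J^\circ}\succeq I_J\succeq10^{-4}\gamma_{J,t}^{-1}\Lambda$. The matrix $\Lambda$ is diagonal in $\sigma_{t\pm1}$ and does not involve $\sigma_t$. Performing the sum over $\sigma_t$ first, with H\"older's inequality, we find
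$$
v_{J,t}\,\Lambda^{-1}v_{J,t}^\top\leq g^2(q-1+e^{6\beta})\,\|u_{J'}\|_{J'}^2\|u_{J''}\|_{J''}^2\leq\frac2q\,\|u_{J'}\|_{J'}^2\|u_{J''}\|_{J''}^2\,.
$$
Combining this with \eqref{Rbound} yields
\begin{equation}\label{vrec}
\|v_J\|_J\leq A_1q^{-1/2}\sum_{t\in J}\gamma_{J,t}^{1/2}\,\|v_{J'}\|_{J'}\,\|v_{J''}\|_{J''}\,.
\end{equation}

Iterating \eqref{vrec} from $J=[1,h]$ gives a sum over the binary trees with $h$ nodes, of which there are at most $4^h$. A node has $m>1$ only if it has two children, and there are at most $h/2$ such nodes. Moreover, the product of the numbers $m$ over a tree with $n$ nodes is at most $2^n/(n+1)$. This follows by induction, because for subtrees of sizes $n'\leq n''$ we have $m=n'+1$ and $n+1\leq2(n''+1)$. Hence
\begin{equation}\label{vbound}
\|v_J\|_J^2\leq\big(A_2\,e^{\beta/2}/q\big)^h\qquad\mbox{for }J=[1,h]\,,
\end{equation}
uniformly in $\omega$.

\medskip
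\noindent\emph{Conclusion.}\;
Let $J=[1,h]$. Since $G_J(\sigma)\geq1$, \eqref{FM} gives $\delta_\omega F\leq\Gamma_J\,v_JI_J^{-1}$. By \eqref{end} we have $I_J\succeq10^{-h}$ and $I_J\succeq\frac1{100}I_{J^\circ}$, so
$$
\sum_{\sigma}F(\omega,\sigma)^2\leq\Gamma_J^2\;v_JI_J^{-2}v_J^\top\leq10^{h+2}\,\Gamma_J^2\,\|v_J\|_J^2\,.
$$
Finally, $\sum_\omega\Gamma_J^2=q(q-1+e^\beta)^{h+1}\leq q(2q)^{h+1}$. The factor $q^h$ cancels against \eqref{vbound}, and we obtain \eqref{goal} with $A=\max\{1,20A_2\}$. This proves the proposition.\qed

\end{document}
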